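# Solving random K-SAT in log log N rounds of distributed local computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct two distributed solvers for random K-SAT that exchange messages of a bounded number of bits and find an exact solution in $O(\log\log N)$ rounds. The first works for large $K$ up to the clause density $(2^K/K)(\ln K+\ln\ln K+O(1))$, the scale reached by the best serial algorithms. The second works for $K=3$ up to density $3.003$. Both rest on a general procedure that completes a locally computed near-solution. We also prove that no distributed algorithm is faster, by more than a constant factor, at any positive density. In both ranges the parallel time is therefore $\Theta(\log\log N)$, exponentially less than the $\log N$ measured for distributed survey propagation.

## I. Introduction

Message-passing solvers for K-SAT live on the factor graph of the formula. One can put a processor on every variable and clause, and ask how many rounds of communication are needed to reach a solution. Chavas, Furtlehner, Mézard and Zecchina [1] designed two such solvers from survey propagation (SP). On random 3-SAT near the satisfiability threshold they measured a time proportional to $\log N$. They expected this to be optimal, because information needs that long to cross the graph.

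Rigorous work has mostly concerned serial algorithms. Let $\alpha$ be the number of clauses per variable. For $K=3$, the generalized unit clause rule works up to $\alpha\approx3.003$ [2], and degree-based rules up to $3.52$ [3]. For large $K$, the algorithm Fix reaches $(1-o(1))2^K\ln K/K$ [4]. The best current results [6,7] reach the reconstruction threshold, located in [5] at $(2^K/K)(\ln K+\ln\ln K+\gamma+o(1))$ with $\gamma\approx0.871$. The faster of these two algorithms takes serial time $N^2\,\mathrm{polylog}\,N$.

Less is known about distributed solvers. Bresler and Huang [8] simulate Fix by a local algorithm, but only up to a small fraction of errors. Parallel peeling ends in $O(\log\log N)$ rounds [10], but its SAT version, the pure literal rule, stops at $\alpha\approx1.63$ for $K=3$ [9]. Fast algorithms for the Lovász local lemma [11] need $2^{-K}d^{\,c}<1$ with $c>1$, where $d\approx K^2\alpha$. At the densities of interest here even $2^{-K}d$ exceeds one.

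We prove the following. Throughout, $K$ and $\alpha$ are fixed, and "w.h.p." means with probability tending to one as $N\to\infty$.

**Theorem 1.** Let $\gamma_*\in[1-\ln2,\,1]$ be the constant defined after Eq. (3). Fix $c<\gamma_*$ and $K\ge K_0(c)$. If
$$\alpha\le\frac{2^K}{K}(\ln K+\ln\ln K+c),$$
a distributed algorithm with $O(1)$-bit messages finds a solution w.h.p. in $O(\log\log N)$ rounds.

**Theorem 2.** The same conclusion holds for $K=3$ and $\alpha<\alpha_3=3.003\ldots$, where $\beta=3\alpha_3/2$ is the larger root of $\beta-\ln\beta=3$.

**Theorem 3.** Let $K\ge2$, $\alpha>0$ and $\varepsilon>0$. Every distributed algorithm that stops within $(2-\varepsilon)\ln\ln N/\ln(2K)$ rounds leaves $N^{1-o(1)}$ clauses violated w.h.p. This holds even with unbounded messages, unique indices and shared randomness.

Equation (3) is the K-SAT form of the large-$K$ reconstruction recursion of Budzynski and Semerjian [12], who locate its threshold numerically at $0.871$. We do not use that value, and we do not prove that $\gamma_*$ equals the constant of [5].

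Several ingredients are known. Whitening comes from [13], and trees of flips that repair a clause from [5,14]. Our conflict resolution resembles the collision protocols of [15]. Setting aside the clauses violated by an initial assignment is the first step of Fix, and planting is used as in [16]. Inequality (2) is an analogue of Sly's bound for colourings [17]. The lower bound adapts the round elimination argument of Brandt et al. [18].

Section II fixes the model, and Section III presents the completion procedure. Sections IV and V give the two solvers. Section VI proves the lower bound.

## II. Random formulas and the distributed model

The formula $\Phi$ has $M=\lfloor\alpha N\rfloor$ independent clauses. Each is a uniform ordered $K$-tuple of distinct variables with fair signs. The factor graph joins a clause to its variables. Distances count edges, and balls are induced subgraphs. In one synchronous round, every vertex sends a message along each of its edges.

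In the *Poisson tree*, each variable has $\mathrm{Poisson}(K\alpha)$ child clauses, each with $K-1$ child variables and fair signs. The root is a variable, or a clause with $K$ children. We use three standard facts.

- **(F1)** If $r=O(\log\log N)$, then w.h.p. every ball of radius $r$ has $N^{o(1)}$ vertices and at most one cycle.
- **(F2)** A given tree with $N^{o(1)}$ vertices is the ball around a given vertex with $1+o(1)$ times its probability in the Poisson tree, uniformly. The frequency in $\Phi$ of any fixed bounded-radius event converges in probability to its probability on the tree.
- **(F3)** There is $C_0=C_0(K,\alpha)$ such that, for each $\eta\in(0,1]$, w.h.p. no subgraph with $1\le v\le e^{-C_0/\eta}N$ vertices has $(1+\eta)v$ or more edges.

Fact (F3) holds because the expected number of such subgraphs with $v$ vertices and $\lceil(1+\eta)v\rceil$ edges is at most $[C(v/N)^\eta]^v$, where $C=C(K,\alpha)$.

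## III. Completing a near-solution

### A. Whitening and defects

In this section $K\ge3$. A *seed* is a distributed algorithm that runs for a bounded number of rounds and does not use vertex indices. It outputs an assignment $\sigma$ and a set of *discarded* clauses, which must include all clauses violated by $\sigma$. A variable is called true or false in a clause according to its literal under $\sigma$.

A non-discarded clause is *critical for* $x$ if $x$ is its only true variable. Put $W_0=\emptyset$, and let $x\in W_{j+1}$ if every clause critical for $x$ contains another variable of $W_j$. The *level* of $x$ is the least $j$ with $x\in W_j$, and is infinite if there is none.

Fix an integer $L\ge1$ and define the following objects.

- A *defect* is a discarded clause, or a critical clause whose false variables all have level above $L$.
- Every other critical clause draws an *arrow* from its true variable to its first false variable of least level.
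- $F(x)$ is the set of variables reachable from $x$ along arrows, including $x$. The union of the sets $F(x)$ over all variables of defects is $Z$.
- A non-discarded clause with at least two true variables, all of them in $Z$, forms a *link* between the first two of them.

Levels strictly decrease along arrows, and every arrow ends at level at most $L$. A directed path therefore has at most $L$ arrows.

### B. The algorithm

An *arc* is a pair $(a,x)$, where $a$ is a defect and $x$ is one of its variables.

> **Algorithm 1: completion**
>
> **Input:** a seed and an integer $L$. **Output:** an assignment.
>
> Run the seed and compute the objects above. They are never recomputed. Declare all defects *live*, and repeat the following pass.
>
> 1. Each live defect sends a token to each of its variables. Tokens are copied along all arrows.
> 2. A variable is *contested* if it receives at least two tokens, or if it and a variable linked to it both receive one.
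> 3. Each live defect $a$ looks for its first variable $x$ such that $F(x)$ has no contested variable. If there is one, $a$ selects $(a,x)$ and retires. If moreover $x$ is false in $a$, all of $F(x)$ is flipped.

Token counts can be capped at two. A pass therefore takes $O(L)$ rounds with $O(1)$-bit messages.

**Lemma 1.** Once all defects have retired, $\Phi$ is satisfied.

*Proof.* Take two selected arcs $(a,x)$ and $(a',x')$. Both defects were live in the pass where the earlier selection was made. Hence $F(x)$ and $F(x')$ are disjoint and no link joins them. Neither set contains both ends of a link.

It follows that each defect is satisfied by its selected variable. The flipped set lies in $Z$, is closed under arrows, and never contains both ends of a link. So a critical non-defect clause either keeps its true variable or gains the head of its arrow. Any remaining clause has a true variable outside $Z$, or keeps one end of its link. ∎

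### C. Dependence on the size of the system

Let $G$ be the subgraph of the factor graph formed by all edges of defects, the two edges of each link, and the two edges of each arrow starting in $Z$. Put $\ell=4L+4$.

Every arc is *0-long*. An arc $(a,x)$ is *$(t+1)$-long* if $G$ contains a path of length at most $\ell$ which starts with $a,x$ and ends at a defect having two $t$-long arcs besides the last edge of the path. By induction, a $(t+1)$-long arc is $t$-long. Consider the condition

**(NB)** On the Poisson tree, almost surely no arc is $t$-long for every $t$.

**Theorem 4.**

(a) If (NB) holds, then w.h.p. all defects retire within $O(\log\log N)$ passes.

(b) There is $C=C(K,\alpha)$, independent of the seed and of $L$, such that (NB) holds whenever the root clause of the Poisson tree is a defect with probability at most $e^{-CL}$.

*Proof of (a). Step 1: long arcs are doubly exponentially rare.* Choose $R\ge1$ so that the ball of radius $R-1$ around a clause, with its random bits, decides whether the clause is a defect and which of its edges lie in $G$.

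For a variable $v$ in a rooted tree, let $E_t(v)$ be the event that some defect below $v$, at distance between $R$ and $R+\ell$, has a $t$-long downward arc. This event depends only on the subtree of $v$. Call its probability $p_t$. By (NB), $p_t\to0$. We claim that

$$\text{if the edge from the parent of }v\text{ to }v\text{ is a }(t+R)\text{-long arc, then }E_t(v)\text{ holds.}\tag{1}$$

Indeed, the definition gives $R$ successive defects below $v$, each with a $t$-long downward arc. The first is within distance $\ell$ of $v$, and consecutive ones are between $2$ and $\ell$ edges apart. One of them is at the required distance.

Now suppose $E_{t+R+1}(v)$ holds. Then a defect within distance $R+2\ell$ of $v$ has two $(t+R)$-long downward arcs, leading to siblings $v_1,v_2$. By (1), $E_t(v_1)$ and $E_t(v_2)$ both hold. Subtrees of siblings are independent, so
$$p_{t+R+1}\le C_1p_t^2,$$
where $C_1$ is the expected number of sibling pairs within distance $R+2\ell+1$. Since $p_t\to0$, there is $t_N=O(\log\log N)$ with $p_{t_N}\le N^{-2}$.

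*Step 2: surviving defects have long arcs.* Call $(a,x)$ *$r$-clean* if the ball of radius $r$ around $x$ in $\Phi-a$ is a tree containing no other variable of $a$. We show by induction that if $a$ is live after pass $t$ and $(a,x)$ is $t\ell$-clean, then $(a,x)$ is $t$-long, with all witnessing paths in that tree.

Suppose $a$ survives pass $t+1$. Then $F(x)$ contains a contested variable. Follow arrows from $x$ to it, cross the link if one is involved, and trace the competing token back to its arc $(a',x')$. This gives a walk in $G$ from $x$ to $x'$, of length at most $4L+2$, which avoids defects.

If $(a',x')=(a,x)$, we have two distinct directed paths from $x$ with a common end, or two directed paths joined by a link. Either gives a cycle, contrary to cleanness. Cleanness also excludes $a'=a$ with $x'\ne x$. Hence $a'\ne a$, and the path from $a$ through $x$ to $a'$ lies in $G$ and has length at most $\ell$. The defect $a'$ was live after pass $t$. Its other $K-1\ge2$ arcs are $t\ell$-clean, and hence $t$-long.

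*Step 3: cycles.* Put $r=(t_N+4R)\ell$ and assume (F1) at radius $r+2$. Then every clause $a$ has an $r$-clean edge. A cycle through $a$ spoils only two of its edges, and a cycle avoiding $a$ spoils at most one.

If $a$ is live after pass $t_N+R$, then Step 2 and (1) show that $E_{t_N}(x)$ holds in the tree beyond a clean edge $(a,x)$. This tree has $N^{o(1)}$ vertices. By (F2), applied to $\Phi-a$, the expected number of such pairs is $O(Np_{t_N})=o(1)$. ∎

### D. A finite criterion

*Proof of (b).* Suppose (NB) fails. By local finiteness, with positive probability some defect has two arcs that are $t$-long for every $t$. By rerooting invariance [19], the root clause has this property with some probability $\kappa>0$.

Let $X_t$ be the set of $t$-long arcs in $\Phi$. By (F2), $|X_t|/N$ converges in probability, and the limits decrease with $t$. So $Y=|X_t\setminus X_{t+1}|$ is w.h.p. an arbitrarily small fraction of $N$ when $t$ is a large constant.

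Let $S$ be the set of defects with at least two $(t+1)$-long arcs. W.h.p. $|S|\ge\kappa M/2$. For every $(t+1)$-long arc of a defect in $S$, choose a witnessing path. Let $H$ be the union of these paths, with $v_H$ vertices and $e_H\ge|S|$ edges.

Call a vertex of $H$ *special* if it has degree at least three or is the end of a chosen path. All other vertices have degree two. The end of a path has degree at least three unless one of its arcs lies in $X_t\setminus X_{t+1}$. So at most $Y$ special vertices have degree below three.

Starting from any edge and following its path, one meets a special vertex within $\ell$ steps, passing only vertices of degree two. Thus $e_H\le\ell\sum_{\rm special}\deg$, and
$$2(e_H-v_H)=\sum_{\rm special}(\deg-2)\ \ge\ \frac13\sum_{\rm special}\deg-2Y\ \ge\ \frac{e_H}{3\ell}-2Y .$$
For large $t$ this gives $e_H\ge(1+\frac1{7\ell})v_H$.

On the other hand, $v_H\le(\ell+1)|X_0|\le2(\ell+1)K\alpha e^{-CL}N$ w.h.p. As $\ell\le8L$, this is less than $e^{-7C_0\ell}N$ when $C$ is large. This contradicts (F3). ∎

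## IV. Distributed solver I: Glauber dynamics for large K

### A. Presentation of the method

The clauses satisfied by a random assignment form a planted formula, for which that assignment is already in equilibrium. Glauber dynamics preserves this equilibrium while moving away from the starting point. The motion alone satisfies almost all of the other clauses.

> **Algorithm 2: Glauber seed**
>
> **Input:** a number of steps $T$. **Output:** $\sigma$ and the discarded clauses.
>
> 1. Draw $\sigma_0$ uniformly. Let $\Phi^+$ be the clauses it satisfies and $\Phi^-$ the others.
> 2. Repeat $T$ times. Every variable raises a flag with probability $1/2$. A flagged variable is redrawn by a fair coin if it shares no clause of $\Phi^+$ with another flagged variable, and is not currently the only true variable of a clause of $\Phi^+$.
> 3. Output the resulting $\sigma$. Discard the clauses of $\Phi^-$ with fewer than two true variables.

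Put $\lambda=K\alpha2^{-K}$. Below a variable of the Poisson tree, each of the $2^K$ truth patterns under $\sigma_0$ occurs in an independent $\mathrm{Poisson}(\lambda)$ number of clauses. The component $\Psi$ of the root in $\Phi^+$, together with $\sigma_0$, is the *planted tree*, in which the all-false pattern is absent. The children of clauses of $\Phi^-$ are roots of independent planted trees.

The total clause rate at a variable does not depend on its value, and all satisfying patterns have the same rate. Hence, given the signed tree $\Psi$, the law $\mu$ of $\sigma_0$ is a Gibbs measure: given the values outside a finite set, it is uniform over the compatible solutions. Each step of Algorithm 2 is a heat-bath update of variables that share no clause, chosen independently of the assignment given $\Psi$. Therefore **$(\Psi,\sigma)$ is again a planted tree.**

### B. Results

#### 1. Distance travelled

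Use spins $\pm1$. Let $m_r$ be the conditional mean of the root spin given $\Psi$ and the spins in generations $r$ and beyond. Let $u_r$ be the conditional probability of the value that the root does not have, and put
$$\theta_r=\mathbb Eu_r=\tfrac12(1-\mathbb Em_r^2).$$
Say that a variable has *moved* if its values under $\sigma$ and $\sigma_0$ differ.

**Lemma 2.** For every $r$, $\liminf_{T\to\infty}\mathbb P(\text{the root has moved})\ge\theta_r$.

*Proof.* Fix $\Psi$ and let $f$ be the root spin. One step acts on $L^2(\mu)$ as an average $P$ of orthogonal projections. By the spectral theorem, $P^Tf\to g$, where $Pg=g$ and $\langle f,g\rangle=\|g\|^2$. An average of projections fixes $g$ only if almost all of them do. Every variable is updated with positive probability, so $g$ is almost surely unchanged by any single flip between solutions.

On a tree, two solutions that differ in finitely many variables are joined by single flips. To see this, suppose a differing variable $x$ cannot be flipped. Then $x$ is the only true variable of some clause, which must contain another differing variable. If that variable cannot be flipped either, the obstacle is a different clause. This walk never backtracks, so it ends at a differing variable that can be flipped. Flip it and repeat.

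Thus $g$ depends only on generations $r$ and beyond. Hence $\|g\|^2=\langle m_r,g\rangle\le\|m_r\|\,\|g\|$, and $\lim_T\langle f,P^Tf\rangle=\|g\|^2\le\|m_r\|^2$. Averaging over $\Psi$ proves the lemma. ∎

#### 2. Range of validity

For a child variable $y$, let $u_y$ be the quantity $u_r$ computed in its own subtree. The conditional probability that its literal is false is $p_y=1-u_y$ if it is in fact false, and $p_y=u_y$ otherwise. Give each child clause of the root the factor $s=1-\prod_yp_y$. Then
$$u_{r+1}=\frac{A}{A+B},$$
where $A$ is the product of $s$ over the clauses in which the root is true, and $B$ is the product over those in which it is false.

The two families of factors are independent Poisson processes, with intensities $I_1$ and $I_0$. Under $I_1$, which has mass $2^{K-1}\lambda$, the children's literals are independent and fair. The measure $I_0$ is its restriction to clauses with a true child. Since $s$ is the conditional probability of having a true child, $I_0(ds)=s\,I_1(ds)$.

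Consequently the law of $A$, weighted by $A$, is that of an independent copy $B'$ of $B$. Using $\mathbb Ep_y=\frac12$ and $\mathbb E[p_y;\,y\text{ false}]=\frac12(1-\theta_r)$, we find
$$\mathbb EA=e^{-\lambda},\qquad \mathbb EB=e^{-\lambda+\lambda(1-\theta_r)^{K-1}}.$$
Jensen's inequality now gives

$$\theta_{r+1}=e^{-\lambda}\,\mathbb E\frac1{B+B'}\ \ge\ \tfrac12\exp\!\big[-\lambda(1-\theta_r)^{K-1}\big].\tag{2}$$

For real $c$, define finite measures on $(0,1)$ by $\nu_0=0$ and

$$\nu_{r+1}=e^{-c+|\nu_r|}\,\mathrm{Law}\Big(\frac{\bar A}{\bar A+\bar B}\Big),\qquad \bar A=\prod_{u\in\Pi_1}u\prod_{u\in\Pi_2}(1-u),\quad \bar B=\prod_{u\in\Pi_3}(1-u).\tag{3}$$

Here $|\nu_r|$ is the total mass, and $\Pi_1,\Pi_2,\Pi_3$ are independent Poisson processes of intensity $\nu_r$. Put $z_r=\int u\,d\nu_r$ and
$$\gamma_*=\sup\{c:\ (z_r)\text{ is unbounded}\}.$$

**Lemma 3.** Let $\lambda=\ln K+\ln\ln K+c$. For fixed $r$, $K\lambda\theta_r\to z_r$ as $K\to\infty$. Moreover $1-\ln2\le\gamma_*\le1$.

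*Proof.* We show by induction that $K\lambda\,\mathbb P(u_r\in\cdot\,,\,u_r>0)\to\nu_r$ in total variation. Call a child *unsure* if $u_y>0$. By the induction hypothesis this has probability $\pi=O(1/K\lambda)$.

We have $u_{r+1}=0$ exactly when some clause has all its children false and none unsure. Since $K\lambda e^{-\lambda}\to e^{-c}$,
$$K\lambda\,\mathbb P(u_{r+1}>0)=K\lambda\,e^{-\lambda(1-\pi)^{K-1}}\to e^{-c+|\nu_r|}.$$
Conditioning on $u_{r+1}>0$ removes those clauses and leaves the others unaffected.

A clause with $s\ne1$ has all its true children unsure. Such clauses with two or more unsure children have total intensity $O(\lambda K^2\pi^2)=o(1)$. Those with exactly one unsure child are of three types:

- The root is true and the child is false. This puts a factor $u_y$ in $A$.
- Both are true. This puts a factor $1-u_y$ in $A$.
- The root is false and the child is true. This puts a factor $1-u_y$ in $B$.

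For each type, the intensity of $u_y$ is $\lambda(K-1)(1-\pi)^{K-2}\,\mathbb P(u_r\in\cdot\,,u_r>0)$, which tends to $\nu_r$. This gives (3).

In the limit, (2) becomes $z_{r+1}\ge\frac12e^{-c+z_r}$, which forces $z_r\to\infty$ when $c<1-\ln2$. For $c\ge1$, induction gives $z_r\le|\nu_r|\le1$. ∎

All critical clauses lie in $\Phi^+$. The probability $w_j$ that the root has level at most $j$ is therefore given by the planted tree:
$$w_0=0,\qquad w_{j+1}=\exp[-\lambda(1-w_j)^{K-1}].$$

**Lemma 4.** Under the hypotheses of Theorem 1, there are $T$ and $L=O_c(\ln K)$ such that the root moves with probability at least $1/3$, and $w_L\ge1/3$.

*Proof.* Increase $c$, if necessary, so that $(z_r)$ is unbounded. Then $c<1$. Both $w_j$ and $\theta_r$ are non-increasing in $\lambda$. For $\theta_r$ the reason is that deleting clauses at random produces a sparser planted tree and can only lose information. So we may take $\lambda=\ln K+\ln\ln K+c$.

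For $\kappa\in\{\frac12,1\}$ let $f_\kappa(u)=\kappa\exp[-\lambda(1-u)^{K-1}]$. With $y=(K-1)u$ and $z=\lambda y$,
$$\ln\frac{f_\kappa(u)}u\ \ge\ \ln\kappa-c+\lambda(1-e^{-y})-\ln z-o(1).$$
Put $\delta=\min(1-c,\frac1{10})$ and consider three ranges.

- If $y\le\delta$, then $\lambda(1-e^{-y})\ge ze^{-\delta/2}$. For $\kappa=1$ the right side is at least $1-c-\delta/2-o(1)\ge\delta/3$. For $\kappa=\frac12$ and $z\ge4$ it exceeds $1/2$.
- If $\delta\le y\le\lambda$, the right side tends to infinity uniformly.
- If $y\ge\lambda$, then $f_\kappa(u)\ge\kappa(1-o(1))$.

Starting from $w_1=e^{-\lambda}\ge K^{-2}$, the sequence $w_j$ therefore passes $1/3$ within $O(\delta^{-1}\ln K)$ steps. By Lemma 3, some fixed $r$ has $(K-1)\lambda\theta_r\ge4$ for all large $K$. Iterating (2) from there gives an $r'$ with $\theta_{r'}>2/5$. Lemma 2 supplies $T$. ∎

#### 3. Absence of branching

*Proof of Theorem 1.* We check (NB). If it fails, $G$ contains an infinite path with a defect in every $\ell$ consecutive clauses. Such a path eventually runs downward. We bound the expected number of downward paths.

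Record only the truth pattern under $\sigma$ of each clause of $\Phi^+$ and, for each clause of $\Phi^-$, which of its children have moved. A variable of a clause of $\Phi^-$ is true exactly when it has moved. By Section IV A, the recorded subtrees below different children are independent and identically distributed. The mark "moved" of a child is correlated only with its own subtree. The level of a false child is determined by its subtree.

One step of a path consists of a clause and one of its children. The other $K-2$ children are its *side variables*. We impose conditions only on the clause's pattern and on the marks and subtrees of its side variables. Expected counts then multiply along the path. Put $q=2/3$.

*Defects.* A defect in $\Phi^-$ has at most one moved side variable. A defect in $\Phi^+$ has one of $K$ patterns, and at least $K-3$ of its side variables are false with level above $L$. The expected number of defect steps is thus at most $2\lambda K^2q^{K-3}\le2K^3q^{K-3}$.

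*Other clauses.* Clauses of $\Phi^-$ give at most $\lambda K$ steps in expectation. In an arrow of $\Phi^+$, all side variables are false.

In a link of $\Phi^+$, every true side variable $y$ lies in $Z$. As the link is neither an arrow nor a defect, there is a downward path from $y$ through at most $L$ critical clauses, each critical for its lower variable, followed by a defect. That defect has at most one moved child, or at least $K-2$ false children of level above $L$. The probability $\zeta$ of this structure below $y$ satisfies
$$\zeta\le\sum_{j=0}^L(\lambda K)^j\cdot2\lambda Kq^{K-2}\le\frac1K ,$$
because $L=O(\ln K)$. Summing over patterns, the arrows and links of $\Phi^+$ give at most $4\lambda K(1+\zeta)^{K-2}$ steps. The expected number of non-defect steps is therefore at most $K^3$.

Hence the expected number of downward paths from a given variable, with $n$ clauses of which at least $\lfloor n/\ell\rfloor$ are defects, is at most
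$$(2K^3)^n\,(2q^{K-3})^{\lfloor n/\ell\rfloor}.$$
Since $\ell\ln K=O(\ln^2K)=o(K)$, this tends to zero with $n$ when $K$ is large. So (NB) holds, and Theorem 4(a) and Lemma 1 finish the proof. ∎

## V. Distributed solver II: clause orders for K = 3

### A. Presentation of the method

This seed is a parallel form of the generalized unit clause rule [2]. All variables start undecided. An *order* from a clause asks a variable to make its literal true. Each clause sends at most one order during the whole run.

> **Algorithm 3: order seed**
>
> **Input:** $T$ and probabilities $f_t,g_t$. **Output:** $\sigma$ and the discarded clauses.
>
> For $t=0,\dots,T-1$:
>
> 1. Each clause with no true variable and no earlier order acts as follows. If it has one undecided variable, it orders it. If it has two, then with probability $f_t$ it orders one of them at random.
> 2. Each undecided variable, with probability $g_t$, orders itself to take a random value.
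> 3. A variable that receives orders obeys one of them at random. If it receives several, the clauses that sent them are discarded.
>
> Finally, discard all violated clauses.

### B. Results

#### 1. Choice of the parameters

Put $\beta=3\alpha/2$ and $q=1-p$.

**Lemma 5.** If $\alpha<\alpha_3$, there are $\rho<1$ and a continuous $\varphi\ge0$ on $[0,1]$ such that the solution of $\mu'(p)=1-\varphi\mu$, $\mu(0)=0$, satisfies $\beta q\mu(1+q\varphi)\le\rho$.

*Proof.* Write $\omega=\beta q\mu$ and use the feedback $\varphi=\min\{\Lambda,(\rho-\omega)/(q\omega)\}$, with $\varphi=\Lambda$ when $q\omega=0$. Then
$$s:=\omega(1+q\varphi)=\min\{\rho,\ \omega(1+\Lambda q)\},\qquad \omega'=\beta q-s/q .$$
It remains to show that $\omega$ stays below $\rho$. While it does, $\mu\le1$ and $\omega\le\beta q$. If also $\omega>(1+\beta)\Lambda^{-1/2}$, then $\omega\Lambda q>1$, and so $s=\rho$. Therefore
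$$\omega\le(1+\beta)\Lambda^{-1/2}+\int_0^1(\beta q-\rho/q)_+\,dq .$$
At $\rho=1$ the integral vanishes if $\beta\le1$. Otherwise it equals $(\beta-1-\ln\beta)/2$, which is less than one. Take $\rho$ close to one and $\Lambda$ large. ∎

Set $f_t=\varphi(t/T)/T$. The *cavity time* of a variable is the step at which it would be decided if its parent clause were absent. We choose $g_t$ inductively so that this time is uniform on $\{0,\dots,T-1\}$. Its survival probability is then $q_t=1-t/T$ and its hazard is $h_t=1/(Tq_t)$.

Hold a variable $x$ undecided and consider one of its child clauses. The two children follow independent cavity histories until the clause sends an order, and their literals are fair. Consider the state before step $t$, on the event that no order has been sent. Let $q_t\mu_t$ be the probability that one child is false and the other undecided, and let $n_t$ be the probability that both are false. Then $\mu_0=n_0=0$ and
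$$\mu_{t+1}=(1-f_t)\mu_t+\frac1T,\qquad n_{t+1}=\frac{(1-f_t)\mu_t}{2T}+\frac1{4T^2}.$$
The clause orders $x$ at step $t$ with probability $o_t=n_t+q_t\mu_tf_t/2$. As $T\to\infty$, $\mu_t-\mu(t/T)\to0$ uniformly. By Lemma 5, for some $\rho'<1$ and all large $T$,

$$3\alpha o_t/h_t\le\rho'.\tag{4}$$

The numbers of clause orders reaching $x$ at different steps are independent Poisson variables with means $3\alpha o_t$. So the hazard equals $h_t$ if $(1-g_t)e^{-3\alpha o_t}=1-h_t$. By (4), this has a solution $g_t\in[0,1]$.

#### 2. Density of defects

*Proof of Theorem 2.* Consider a root clause. Its three variables have independent uniform cavity times. Its order coincides with another order only if it arrives at the recipient's cavity time, which has probability at most $3/T$. An order that arrives alone is obeyed. If the clause sends no order and ends up violated, its two largest cavity times are equal, which has probability at most $3/T$. So the clause is discarded with probability at most $6/T$.

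A non-discarded clause has sent no order to any of its false variables. These variables therefore have their cavity histories and cavity levels.

Let $v_j(t)$ be the probability that a root variable $x$ has level above $j$, given that it is decided at step $t$. Put $V_j=\max_tv_j(t)$. If the level exceeds $j+1$, some clause critical for $x$ has two children of level above $j$. Given the children's cavity times and literal values, their levels are independent. There are two cases.

- The clause ordered $x$ at step $t$. The conditional expected number of such clauses is at most $\rho'$, by (4). In each, one child has cavity time at least $t-1$.
- The clause sent no order. Then one child has cavity time at least $t$, for otherwise the clause would have ordered $x$. The clauses that have not ordered $x$ by step $t$ are independent of the conditioning.

Therefore

$$v_{j+1}(t)\le V_j\Big[\rho'\max_{s\ge t-1}v_j(s)+\frac{6\alpha}T\sum_{s\ge t}v_j(s)\Big].\tag{5}$$

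Choose $b$ and $\xi$ with $\rho'+6\alpha/b<\xi<1$. For all large $T$,
$$\rho'e^{b/T}+\frac{6\alpha}{T(1-e^{-b/T})}\le\xi .$$
Using $V_j\le1$ in (5), induction gives $v_j(t)\le\xi^je^{b(1-t/T)}$. Thus $V_j\to0$ uniformly in $T$.

Inequality (5) also gives $V_{j+1}\le(1+6\alpha)V_j^2$. Hence $V_j\le\exp(-2^{j-j_0})$ for $j\ge j_0$, with $j_0$ independent of $T$.

The root clause is a defect with probability at most $6/T+3V_L^2$. Choose first $L$ and then $T$ so that this is below $e^{-CL}$. Theorem 4 and Lemma 1 finish the proof. ∎

## VI. Optimality of the doubly logarithmic time

The obstruction comes from rare neighbourhoods in which every variable occurs once with each sign, and so can satisfy only one of its two clauses.

Consider the infinite tree whose clauses have degree $K$ and whose variables have degree two. Give each vertex an independent label, consisting of a uniform index and a uniform ordering of its edges. At a variable, the first edge is the positive occurrence.

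In an *$r$-rule*, one of the two sides is *active*. Each active vertex keeps at least one of its edges and gives the rest to its neighbours. Its choice is an isomorphism-invariant function of the labels within distance $r$. A vertex on the other side *fails* if it is given no edge.

**Lemma 6.** The failure probability $p$ of an $r$-rule satisfies $\ln(1/p)\le(K+2)(\ln K)(2K)^{\lceil r/2\rceil}$.

*Proof.* Let $r\ge1$, and let $v$ be a non-active vertex, of degree $d$. Condition on the labels within distance $r-1$ of $v$. The choices of its neighbours are then independent. If $\pi_e$ is the conditional probability that $v$ is given the edge $e$, we have $p=\mathbb E\prod_e(1-\pi_e)$.

Define an $(r-1)$-rule with the sides exchanged. In it, $v$ keeps only the edge with the largest $\pi_e$, breaking ties by its ordering. Suppose a vertex $u$ fails under the new rule. Under the old rule it kept some edge $e=uv$, and $v$ keeps that same edge under the new rule. For a given $e$ this has probability at most $\mathbb E\min_{e'}(1-\pi_{e'})\le p^{1/d}$, by Jensen's inequality. So the new failure probability is at most $Kp^{1/d}$.

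It follows that $\ln(1/p)+2\ln K$ is at most $d$ times the same quantity for the new rule. The successive values of $d$ alternate between $K$ and $2$.

In a 0-rule, the random ordering ensures that each edge is kept with probability at least $1/K$, independently for different active vertices. So its failure probability is at least $K^{-K}$. The bound follows. ∎

*Proof of Theorem 3.* Condition on all random bits of the algorithm. The estimates below are uniform in them. If the algorithm takes $T$ rounds, the value of a variable is a function of its labelled ball of radius $r=T+1$. By hypothesis $(2K)^{r/2}=O((\ln N)^{1-\varepsilon/2})$.

Call a clause *tight* if its ball of radius $r+2$ is a tree in which every variable within distance $r+1$ occurs exactly once with each sign. There are $o(\ln N)$ such variables, so by (F2) a given clause is tight with probability $N^{-o(1)}$. Given tightness, the labels are within total variation distance $N^{-1+o(1)}$ of independent labels. The only discrepancy is that indices cannot repeat.

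The algorithm defines an $r$-rule in which each variable keeps the edge of the clause that it does not satisfy. On labellings with repeated indices, let the variable take the value true. A clause fails exactly when it is violated. By Lemma 6, a tight clause is violated with probability at least $N^{-o(1)}$. So the number $X$ of violated clauses has $\mathbb EX\ge N^{1-o(1)}$.

Resampling one clause affects only clauses within distance $r+2$ of it, in the old or the new formula. All degrees are at most $\ln^2N$, except with probability $N^{-\omega(1)}$. The change in $X$ thus has second moment $N^{o(1)}$, and the Efron–Stein inequality gives $\mathrm{Var}\,X\le N^{1+o(1)}$. By Chebyshev's inequality, $X\ge\mathbb EX/2$ w.h.p. ∎

## VII. Conclusion

In the ranges of Theorems 1 and 2, solving random K-SAT takes $\Theta(\log\log N)$ rounds. Information does not have to cross the graph. The time is set by rare neighbourhoods of radius about $\log\log N$.

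The results have two main limitations. The constants depend on $K$ and $\alpha$ and are large, and our proof gives no explicit value for the number of Glauber steps. For $K=3$, the range $\alpha<3.003$ is smaller than the best proved serial range, $3.52$, and than the range of about $4.25$ observed in [1].

We prove nothing about SP itself. However, the reinforcement algorithm of [1], stopped after a fixed number of sweeps, is a seed. At any density where its output meets the criterion of Theorem 4(b), Algorithm 1 completes it in $O(\log\log N)$ rounds. Whether this happens in the hard phase of 3-SAT remains open.
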